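\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{notations}{Notation}
\newtheorem*{example}{Example}

\begin{document}
\title{Linear Network Coding with Polylogarithmically Many XORs per Bit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
In linear network coding (LNC), the usual decoder for $\omega$ packets spends a number of XORs per bit that grows linearly with $\omega$. Circular-shift LNC changes only the factor in front of $\omega$. We show that the growth can be made polylogarithmic, for every linear code on every network. Our main theorem states that an arbitrary $n\times n$ binary matrix can be applied to a batch of $n^{O(\log n)}$ vectors with $O(\log^3 n)$ XORs per bit. The batch is placed in an array so that a single sum of multi-dimensional circular-shifts performs all the products at once. Consequently, every linear solution can be run at its original rate with polylogarithmic cost per bit at all sources, relays and receivers. In particular, the capacity of a multicast network with receiver set $T$ is achieved exactly with $O(\log^3(\omega\log|T|))$ XORs per decoded bit. We further prove that long blocks and operations finer than whole packets are both necessary. On some multicast networks, the source and a receiver together need on the order of $\omega/(L\log\omega)$ XORs per bit at block length $L$, and on the order of $\omega/\log(\omega L)$ if they only shift and add whole packets.
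\end{abstract}

\section{Introduction}
Consider a network whose edges carry packets of $L$ bits. Under linear network coding (LNC), a node multiplies the bits it holds by a binary matrix. For a receiver that recovers $\omega$ packets, this matrix has order $\omega L$ and is in general dense. Applying it directly takes on the order of $\omega L$ bit-wise additions (XORs) for each recovered bit, whereas a routed bit needs none. How far this cost can be reduced is a basic question about LNC.

One line of work restricts the local encoding kernels. Permutation matrices were used in \cite{Jaggi06}. Tang, Sun, Li, Yang and Long \cite{Tang} developed the theory of \emph{circular-shift} LNC, in which the kernels are sums of cyclic permutation matrices. It was later extended to all odd block lengths \cite{SunOdd}, to other group algebras \cite{NJ}, and to related codes of rate exactly one \cite{Jin}. These schemes make relaying very cheap, but their decoding cost per bit on an arbitrary multicast network remains at least linear in $\omega$. With $|T|$ receivers, the decoders in \cite{Tang} take about $\frac12\omega\log_2|T|$ XORs per bit at one end of a tradeoff, and about $\frac12\omega|T|$ at the end with the cheapest relays. Another line of work mixes packets only within small groups \cite{MHL,BATS}. It gives fast decoders, without a guarantee of capacity on every topology.

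A third option is to keep the code and speed up its implementation. Long packets are cut into many short blocks, and the same $n\times n$ matrix is applied to each of them, so the task is a rectangular matrix product. Coppersmith's algorithm \cite{Cop} has polylogarithmic overhead when the fixed matrix is very thin, of size about $n\times n^{0.17}$. For square matrices, Lotti and Romani \cite{LR} showed that for every $\epsilon>0$ a large enough batch costs $O(n^{\epsilon})$ operations per symbol. Bounds on matrix multiplication exponents have improved many times since (see, e.g., \cite{LU,ADV}). However, a statement about exponents leaves a factor $n^{o(1)}$ unspecified, even if the exponent equals $2$. We know of no earlier polylogarithmic bound for arbitrary square matrices, at any batch size.

This paper proves such a bound, with circular-shifts as the means of computation. The contributions are the following.
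\begin{itemize}
\item Every $n\times n$ binary matrix can be applied to a batch of $n^{O(\log n)}$ vectors with $O(\log^3n)$ XORs per bit. Hence, on a \emph{general multi-source network}, every binary linear solution can be implemented at the same rate with polylogarithmic cost per bit at every node.
\item On a multicast network, the exact capacity is achieved with $O(\log^3(\omega\log|T|))$ XORs per decoded bit. The method also applies to random LNC, and to the receivers of a circular-shift code of degree $1$ without any change at its relays.
\item Circular-shift kernels are as hard as arbitrary kernels. Up to a factor of $48$, the worst cost per bit over all binary matrices, in large batches, equals the worst cost over circulant matrices.
\item Neither short blocks nor circuits that shift and add whole packets can match these bounds. We prove this without any complexity assumption, and we obtain superpolylogarithmic lower bounds even when a small constant fraction of the capacity is given up.
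\end{itemize}

The idea of embedding several matrix products in one group convolution is due to Cohn, Kleinberg, Szegedy and Umans \cite{CU,CKSU}. Separating products by patterns of zero coordinates, and pruning conflicts at random, go back to Coppersmith and Winograd \cite{CW}; see also \cite{CKSU}. What we add is an embedding in which the inputs and the outputs both fill a $1/O(\log n)$ fraction of a group of only quasi-polynomial order. The lower bounds combine counting of circuits with graphs made of induced matchings, which were used in a related way for communication lower bounds in \cite{GKK}.

Section II fixes the model and recalls how cyclic permutation matrices are diagonalized. Section III proves the main theorem and applies it to general networks. Section IV treats multicast networks, Section V gives the lower bounds, and Section VI lists what remains open. Three proofs and a table of notation are placed in the Appendix.

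\section{Preliminaries}
\subsection{Linear Network Codes}
We use the model of \cite{Tang}. A general network is a finite directed acyclic multigraph with a set of sources and a set $T$ of receivers. Each receiver demands the data of some of the sources.

In an $(L',L)$ \emph{linear code} over GF(2), every edge carries a row vector of $L$ bits. A source $s$ generates one data unit of $L'\le L$ bits for each of its outgoing edges, and maps these units to its outgoing packets by a binary matrix $\mathbf G_s$. Any other node $v$ sends $\mathbf m_e=\sum_{d\in\mathrm{In}(v)}\mathbf m_d\mathbf K_{d,e}$ on an outgoing edge $e$, where the local encoding kernels $\mathbf K_{d,e}$ are $L\times L$ binary matrices. The code is a \emph{solution}, of rate $L'/L$, if every receiver $t$ obtains its demanded data by applying a binary matrix $\mathbf D_t$ to its incoming packets.

A \emph{multicast network} has one source, of out-degree $\omega$, and the maximum flow to every receiver is $\omega$. It has an efficiently constructible scalar linear solution over GF($2^m$) whenever $2^m\ge|T|$ \cite{Jaggi05}. Such a solution is an $(m,m)$ linear solution over GF(2).

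The cost of a linear map is the number of gates in an \emph{XOR circuit} for it, that is, an acyclic circuit of two-input XOR gates in which the constant $0$ is available. Wiring is free, just as shifts are free in \cite{Tang}. Charging for every bit moved would not change the order of our upper bounds. Logarithms are to base $2$, and inside $O(\cdot)$ they are taken to be at least $1$.

\begin{notations}
The symbol $\otimes$ denotes the Kronecker product. Thus $\mathbf I_B\otimes\mathbf M$ is block diagonal with $B$ copies of $\mathbf M$, and applies $\mathbf M$ to a \emph{batch} of $B$ vectors. The \emph{$B$-fold repetition} of an $(L',L)$ linear code is the $(BL',BL)$ linear code that runs $B$ copies of it side by side. Repetition preserves the rate and the property of being a solution.
\end{notations}

A circuit for a matrix yields a circuit of no greater size for each of its submatrices: feed $0$ to the unused inputs and ignore the unused outputs.

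\subsection{Cyclic Permutation Matrices}
Let $\mathbf C_L$ be the $L\times L$ binary matrix, indexed by $\mathbb Z_L$, whose $(x,y)$ entry is $1$ exactly when $y-x=1$. The kernels of circular-shift LNC are the sums of powers of $\mathbf C_L$, that is, the circulant matrices. A code has \emph{degree} $\delta$ if each of these sums has at most $\delta$ terms.

We mainly use $L=3$, in many dimensions. For $g=(g_1,\ldots,g_d)\in\mathbb Z_3^d$, write
\begin{equation}
\mathbf C^{g}=\mathbf C_3^{g_1}\otimes\cdots\otimes\mathbf C_3^{g_d}.
\end{equation}
The $(x,y)$ entry of $\mathbf C^g$ is $1$ exactly when $y-x=g$. It shifts a $3\times\cdots\times3$ array circularly by $g_i$ along the $i^{th}$ axis. The following standard fact says that a sum of such shifts is cheap, however many terms it has.

\begin{lemma}\label{lem:fft}
For every $\kappa:\mathbb Z_3^d\to\mathrm{GF}(2)$, the matrix $\sum_g\kappa(g)\mathbf C^g$ has an XOR circuit with at most $12d\,3^d$ gates.
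\begin{proof}
Let $\alpha\in\mathrm{GF}(4)$ have order $3$, and let $\mathbf V=[\alpha^{xy}]_{x,y\in\mathbb Z_3}$. Then $\mathbf V^{-1}=[\alpha^{-xy}]$ and $\mathbf C_3=\mathbf V\,\mathrm{diag}(1,\alpha,\alpha^2)\,\mathbf V^{-1}$ (see \cite[Lemma 1]{Tang}). Therefore
\begin{equation}\label{eq:diag}
\sum\nolimits_g\kappa(g)\mathbf C^g=\mathbf V^{\otimes d}\,\mathbf\Delta\,(\mathbf V^{-1})^{\otimes d},
\end{equation}
where $\mathbf\Delta$ is the diagonal matrix whose diagonal is the row vector $\kappa\mathbf V^{\otimes d}$.

Write elements of GF(4) in the basis $\{1,\alpha\}$. An addition takes two XORs, and a multiplication by a constant takes at most one. Applying $\mathbf V$ or $\mathbf V^{-1}$ takes six additions and four multiplications, hence at most $16$ XORs. Each Kronecker power in (\ref{eq:diag}) is applied one axis at a time, by $d\,3^{d-1}$ such steps. The total is at most $32d\,3^{d-1}+3^d\le12d\,3^d$.
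\end{proof}
\end{lemma}

\section{Fast Implementation of LNC on a General Network}
In view of Lemma \ref{lem:fft}, it suffices to find $\mathbf I_B\otimes\mathbf M$ as a large submatrix of a sum of shifts. Every shift acts on the whole array, so most of the terms it creates are unwanted. We choose the positions at which data are written and read so that no unwanted term is ever read.

\begin{example}
Let $\mathbf M=[M_{v,u}]$ have rows and columns indexed by $\{1,2\}$. On arrays indexed by $\mathbb Z_3^2\times\mathbb Z_3^2$, consider
\[
\mathbf K=\sum\nolimits_{u,v\in\{1,2\}}M_{v,u}\left(\mathbf C^{(u,0;\,-v,0)}+\mathbf C^{(0,u;\,0,-v)}\right).
\]
Let $p,q\in\mathbb Z_3$ be both zero or both nonzero, which leaves five choices. For each choice, write a two-bit vector at the positions $(0,p;v,q)$, $v=1,2$, and read the positions $(u,p;0,q)$, $u=1,2$. The first family of shifts delivers the product of this vector with $\mathbf M$. The second family does the same from $(p,0;q,v)$ to $(p,u;q,0)$.

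Every written position has one more zero on the left than on the right, and every read position has one more zero on the right. To pass from one kind to the other, a shift must remove a zero on the left and create a zero on the right. Only the intended terms do so. Hence $\mathbf I_{10}\otimes\mathbf M$ is a submatrix of $\mathbf K$. \hfill$\blacksquare$
\end{example}

For a matrix of order $n=2^j$ we shall move $j$ zeros at once. In $N$ ternary coordinates, the number of zeros fluctuates by about $\sqrt N$. So when $N$ is of order $j^2$, the positions before and after the move can both be typical.

\begin{notations}
Fix integers $1\le j\le N$, and put $n=2^j$ and $U=\{1,2\}^j$. The rows and columns of $\mathbf M$ are indexed by $U$. A \emph{position} is an element $x=(x',x'')$ of $\mathbb Z_3^N\times\mathbb Z_3^N$. With $z(\cdot)$ denoting the number of zero coordinates, put
\begin{equation}
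\Phi(x)=z(x'')-z(x').
\end{equation}
For a $j$-subset $P$ of $\{1,\ldots,N\}$ and $u\in U$, let $u_P\in\mathbb Z_3^N$ have the entries of $u$, in order, on $P$ and zeros elsewhere.
\end{notations}

\begin{definition}\label{def:cell}
An \emph{address} is a pair $a=(P,Q)$ of $j$-subsets of $\{1,\ldots,N\}$. A \emph{cell} is a pair $(a,b)$, where $b$ is a position such that $b'$ is zero on $P$, $b''$ is zero on $Q$, and $\Phi(b)=0$. For $u,v\in U$, the \emph{$v^{th}$ input} of the cell is $b+(0,v_Q)$, and its \emph{$u^{th}$ output} is $b+(u_P,0)$.

An address $\tilde a\neq a$ is a \emph{rival} of the cell $(a,b)$ if some cell with address $\tilde a$ shares an input or an output with it. Given a set $\mathcal A$ of addresses, a cell is \emph{isolated} if $\mathcal A$ contains its address and none of its rivals.
\end{definition}

Inputs have $\Phi=-j$ and outputs have $\Phi=j$. Two facts follow directly from the definition.
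\begin{enumerate}[(F1)]
\item A position $x$ with $\Phi(x)=-j$ is an input of a cell with address $(P,Q)$ if and only if $x'$ is zero on $P$ and $x''$ is nowhere zero on $Q$. The cell and the index $v$ are then determined by $x$ and $(P,Q)$.
\item A position $y$ with $\Phi(y)=j$ is an output of a cell with address $(P,Q)$ if and only if $y'$ is nowhere zero on $P$ and $y''$ is zero on $Q$. The cell and the index $u$ are then determined by $y$ and $(P,Q)$.
\end{enumerate}
Given $\mathcal A$ and $\mathbf M$, define the $9^N\times9^N$ binary matrix
\begin{equation}\label{eq:kernel}
\mathbf K_{\mathbf M}=\sum_{(P,Q)\in\mathcal A}\ \sum_{u,v\in U}M_{v,u}\,\mathbf C^{(u_P,\,-v_Q)}.
\end{equation}

\begin{lemma}\label{lem:embed}
Suppose that there are $B_0$ isolated cells. The submatrix of $\mathbf K_{\mathbf M}$ whose rows are their inputs and whose columns are their outputs, both listed cell by cell, is $\mathbf I_{B_0}\otimes\mathbf M$.
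\begin{proof}
An input or output of an isolated cell belongs to no other cell with address in $\mathcal A$. For the same address this follows from (F1) and (F2), and for a different address it follows from isolation. In particular, the listed rows are distinct, and so are the listed columns.

Let $x$ be the $v^{th}$ input of an isolated cell and $y$ the $u^{th}$ output of an isolated cell. A term of (\ref{eq:kernel}) with indices $(P,Q),\tilde u,\tilde v$ can contribute to the $(x,y)$ entry only if
\[
y-x=(\tilde u_P,-\tilde v_Q).
\]
In that case $x$ and $y$ differ in exactly $2j$ coordinates. Changing one coordinate raises $\Phi$ by at most $1$, and $\Phi(y)-\Phi(x)=2j$. So each of these changes raises $\Phi$ by $1$. This means that $x'$ is zero on $P$ and $y''$ is zero on $Q$.

It follows that $b=x-(0,\tilde v_Q)=y-(\tilde u_P,0)$ defines a cell with address $(P,Q)\in\mathcal A$, whose $\tilde v^{th}$ input is $x$ and whose $\tilde u^{th}$ output is $y$. By the first paragraph, this cell is the isolated cell of $x$ and also that of $y$, and $(\tilde u,\tilde v)=(u,v)$.

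The entry is therefore $0$ when $x$ and $y$ lie in different isolated cells. When they lie in the same cell, the only contributing term has the address of that cell and the indices $u,v$, so the entry is $M_{v,u}$.
\end{proof}
\end{lemma}

All inputs of a cell have their zeros in the same coordinates, and so do all its outputs. A cell therefore has no more rivals than arise from one input and one output. This is why a suitably sparse $\mathcal A$ leaves many cells isolated.

\begin{lemma}\label{lem:count}
Let $N$ be a multiple of $3$ with $N\ge\max\{36,6j\}$. There is a set $\mathcal A$ of addresses for which the number $B_0$ of isolated cells satisfies
\begin{equation}\label{eq:density}
\frac{nB_0}{9^N}\ \ge\ \frac{\exp(-20-14j^2/N)}{128\sqrt N}.
\end{equation}
Such a set can be found deterministically in time polynomial in $9^N$.
\begin{proof}
The proof is in Appendix-\ref{app:count}.
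\end{proof}
\end{lemma}

We can now prove the main theorem of the paper. All constants hidden in $O(\cdot)$ are absolute.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $k\ge6$ be integers, and let $B\ge(2n)^{20k}$. For every $n\times n$ binary matrix $\mathbf M$, the matrix $\mathbf I_B\otimes\mathbf M$ has an XOR circuit of size
\begin{equation}\label{eq:tradeoff}
nB\cdot O\!\left((k\log n)^{3/2}\,n^{4/k}\right).
\end{equation}
In particular, there is a nondecreasing function $B(n)=n^{O(\log n)}$ such that for all $B\ge B(n)$, the size is $O(nB\log^3n)$.
\begin{proof}
Put $j=\lceil\log n\rceil$ and pad $\mathbf M$ with zeros to order $2^j<2n$. Take $N=6kj$, and choose $\mathcal A$ by Lemma \ref{lem:count}. By Lemmas \ref{lem:fft} and \ref{lem:embed}, a batch of $B_0$ vectors is processed with at most $24N9^N$ XORs. By (\ref{eq:density}), this is
\[
nB_0\cdot O\!\left(N^{3/2}\exp(14j^2/N)\right).
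\]
Here $\exp(14j^2/N)=\exp(7j/(3k))\le 2^{4j/k}\le2n^{4/k}$.

Since $9^6<2^{20}$, we have $B_0\le9^N\le(2n)^{20k}\le B$. So $\lceil B/B_0\rceil\le2B/B_0$ copies of the circuit process $B$ vectors, which proves (\ref{eq:tradeoff}). For the last statement, take $k=\max\{6,j\}$ and $B(n)=(2n)^{20k}$. Then $n^{4/k}\le16$.
\end{proof}
\end{theorem}

The three factors of $\log n$ have separate origins. Two come from the $O(\log^2n)$ axes of the array. The third comes from using only one value of $\Phi$ for the inputs.

For a linear code and a node $v$, let $n_v$ be the largest of the following: $2$, the number of bits that $v$ generates or receives, and the number of bits that it sends or decodes.

\begin{corollary}\label{cor:general}
Consider any $(L',L)$ linear solution on a general network, and let $B\ge B(\max_vn_v)$. Its $B$-fold repetition is a solution of the same rate in which every node $v$, whether source, relay or receiver, needs only $O(Bn_v\log^3n_v)$ XORs.
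\begin{proof}
In the given solution, the whole task of $v$ is one binary matrix $\mathbf M_v$, which can be padded to order $n_v$. In the repetition its task is $\mathbf I_B\otimes\mathbf M_v$, up to the order of rows and columns. Apply Theorem \ref{thm:main}.
\end{proof}
\end{corollary}

The arrays exist only inside the nodes. The bits on the edges are those of the repeated code, so a node may adopt the method regardless of what the others do.

It is natural to ask whether $\log^3n$ can be replaced by a constant. The next proposition shows that this depends only on the kernels of ordinary circular-shift LNC. For a binary matrix $\mathbf M$ of order $n$, let $\gamma(\mathbf M)$ be the infimum, over all $B$ and all XOR circuits for $\mathbf I_B\otimes\mathbf M$, of the circuit size divided by $nB$.

\begin{proposition}\label{prop:complete}
For every $n\ge8$ there are integers $\Lambda$ and $B$ with $nB\ge\Lambda/48$ such that, for every $n\times n$ binary matrix $\mathbf M$, some $\Lambda\times\Lambda$ binary circulant matrix $\mathbf K$ has $\mathbf I_B\otimes\mathbf M$ as a submatrix, up to the order of rows and columns. Consequently $\gamma(\mathbf M)\le48\gamma(\mathbf K)$, and $\gamma$ is bounded on all square binary matrices if and only if it is bounded on circulant ones.
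\begin{proof}
The construction is given in Appendix-\ref{app:complete}.
\end{proof}
\end{proposition}

\section{Fast LNC on Multicast Networks}
\subsection{Deterministic and Random Constructions}
On a multicast network, Theorem \ref{thm:main} can be combined with either a scalar code or a circular-shift code.

\begin{corollary}\label{cor:multicast}
Consider a multicast network, and let $m=\max\{1,\lceil\log|T|\rceil\}$.
\begin{enumerate}[a)]
\item There is a binary linear solution of rate $1$ in which every receiver uses $O(\log^3(\omega m))$ XORs per decoded bit. A relay with at most $\eta$ incoming and $\eta$ outgoing edges uses $O(\log^3(\eta m))$ XORs per bit received or sent.
\item Let $L\ge|T|$ be a prime with primitive root $2$. There is a solution of rate $(L-1)/L$ in which every receiver uses $O(\log^3(\omega L))$ XORs per decoded bit. A relay with $\eta$ incoming edges uses at most $\eta-1$ XORs per bit sent.
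\end{enumerate}
\begin{proof}
For a), apply Corollary \ref{cor:general} to a scalar solution over GF($2^m$), letting every receiver decode from $\omega$ incoming edges with independent global encoding kernels. For b), \cite[Corollary 5]{Tang} provides an $(L-1,L)$ circular-shift solution of degree $1$, in which every receiver again needs only $\omega$ incoming edges. Take its $B(\omega L)$-fold repetition. The relays process the copies separately, and the receivers use Theorem \ref{thm:main}.
\end{proof}
\end{corollary}

In random LNC \cite{Ho}, a receiver learns its matrix from packet headers, so it cannot use a circuit designed for one matrix in advance. This costs only a constant factor.

\begin{proposition}\label{prop:universal}
The bounds of Theorem \ref{thm:main} hold for a single circuit of XOR and AND gates that takes both $\mathbf M$ and the $B$ vectors as inputs.
\begin{proof}
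The set $\mathcal A$ and the positions of the cells do not depend on $\mathbf M$. Distinct terms of (\ref{eq:kernel}) involve distinct shifts, so each coefficient $\kappa(g)$ is either $0$ or a fixed entry of $\mathbf M$. In (\ref{eq:diag}), only $\mathbf\Delta$ depends on $\mathbf M$. Its diagonal is obtained by one more application of $\mathbf V^{\otimes 2N}$. Multiplying by $\mathbf\Delta$ then takes $9^N$ products in GF(4), each with a constant number of gates.
\end{proof}
\end{proposition}

The receiver must also invert its transfer matrix once per batch. Gaussian elimination does this with $O(n^4)$ gates, which is negligible compared with $nB$.

\subsection{Computational Complexity Comparison}
Table \ref{tab} compares Corollary \ref{cor:multicast} with the operation counts of \cite[Table I]{Tang}. The encoding column refers to a relay with $\eta$ incoming and $\eta$ outgoing edges. The second row assumes that $m+1$ is a prime with primitive root $2$.

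\begin{table}[!htbp]
\caption{Binary operations per bit sent and per bit decoded}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Scheme & Rate & Encoding & Decoding\\
\hline
Scalar over GF($2^m$) & $1$ & $>2\eta m$ & $>\omega(2m+1)$\\
\hline
Circular-shift, degree $m/2$ & $m/(m+1)$ & $\eta m/2$ & $\omega(m+1)/2$\\
\hline
Circular-shift, degree $1$ & $(L-1)/L$ & $\eta-1$ & $\omega L/2$\\
\hline
Corollary \ref{cor:multicast}.a) & $1$ & $O(\log^3(\eta m))$ & $O(\log^3(\omega m))$\\
\hline
Corollary \ref{cor:multicast}.b) & $(L-1)/L$ & $\eta-1$ & $O(\log^3(\omega L))$\\
\hline
\end{tabular}
\end{table}

Between the second and third rows, cheaper relays are paid for by a decoding cost that is linear in $L\ge|T|$. The last row reduces this dependence to a polylogarithmic one. The price of the last two rows is a quasi-polynomial block length. The constants in our estimates are also large, so these rows describe asymptotic behavior and do not indicate a gain at practical packet sizes.

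\section{Lower Bounds on Multicast Networks}
Our method uses long blocks, and it rearranges the bits within packets. One might hope that a well-chosen code would make both features unnecessary, since the designer of a multicast code is free to choose all the kernels. We show that no choice does.

\begin{definition}
A \emph{packet-wise circuit} operates on packets of $L$ bits. Each gate adds a circular-shift of one available packet to a circular-shift of another, and counts as $L$ XORs. Each output is zero or a circular-shift of an available packet. A \emph{packet-wise encoder} pads every data unit by an $L'\times L$ matrix and then runs such a circuit. A \emph{packet-wise decoder} runs such a circuit and then shortens every packet by an $L\times L'$ matrix. These two matrices are fixed in advance for each pair $(L',L)$.
\end{definition}

The encoders and decoders of \cite[Theorem 4]{Tang} have this form. A matching in a graph is \emph{induced} if no other edge of the graph joins two of its endpoints.

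\begin{theorem}\label{thm:lower}
There is an absolute constant $c_1>0$ with the following property. Let $H$ be a bipartite graph with $h$ vertices on each side, whose edges are partitioned into $\tau$ induced matchings of size $r$, where $r\tau\ge34$. Then there is a multicast network with $\omega=2h$ and $\tau+1$ receivers, one of them denoted by $t_0$, on which every $(L',L)$ linear solution with
\begin{equation}\label{eq:rate}
L'/L\ \ge\ 1-\frac{r}{80\omega}
\end{equation}
satisfies the following, for every $L$.
\begin{enumerate}[a)]
\item XOR circuits for $\mathbf G_s$ and $\mathbf D_{t_0}$ have at least $c_1r\tau/\log\omega-\omega L$ gates in total.
\item A packet-wise encoder for $\mathbf G_s$ and a packet-wise decoder for $\mathbf D_{t_0}$ have at least $c_1r\tau/\log(\omega L)-\omega$ gates in total.
\end{enumerate}
\begin{proof}
We associate a network with each subgraph of $H$, and show that the pair $(\mathbf G_s,\mathbf D_{t_0})$ nearly determines the subgraph. Small circuits are then too few to serve all the networks. Appendix-\ref{app:lower} has the details.
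\end{proof}
\end{theorem}

In the next statement, cost means the number of XORs at the source and at $t_0$ together, divided by the number $\omega L'$ of decoded bits.

\begin{corollary}\label{cor:lower}
There are absolute constants $c_2,\epsilon>0$ for which the following hold.
\begin{enumerate}[a)]
\item For every even $\omega\ge12$, there is a multicast network with $\omega^2/4+1$ receivers on which every linear solution of rate at least $1-1/(80\omega)$ has cost at least $c_2\omega/(L\log\omega)-1$. With a packet-wise encoder and decoder, the cost is at least $c_2\omega/\log(\omega L)-1$.
\item For infinitely many $\omega$, there is a multicast network with $O(\omega)$ receivers on which every linear solution of rate at least $1-\epsilon$ has cost at least $\omega^{c_2/\log\log\omega}/L-1$. With a packet-wise encoder and decoder, the cost is at least $\omega^{c_2/\log\log\omega}/\log(\omega L)-1$.
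\end{enumerate}
\begin{proof}
For a), let $H$ be complete and regard every edge as a matching, so that $r=1$ and $\tau=h^2$. For b), we use a theorem of Fischer \emph{et al.} \cite{FLN}: for infinitely many $h$, there is a bipartite graph with $h$ vertices on each side whose edges are partitioned into $h^{\Omega(1/\log\log h)}$ induced matchings, each of size $\Omega(h)$. Deleting edges makes their sizes equal and keeps them induced. In both cases, apply Theorem \ref{thm:lower} and divide the number of XORs by $\omega L'\le\omega L$. In b), a factor $\log\omega$ is absorbed by decreasing $c_2$.
\end{proof}
\end{corollary}

On the network in a), at the block length $L=\omega^{O(\log\omega)}$ used in Corollary \ref{cor:multicast}.a), packet-wise coding at rate $1$ costs $\Omega(\omega/\log^2\omega)$, whereas our method costs $O(\log^3\omega)$. On the same network, polylogarithmic cost at rate $1$ is impossible unless $L\ge\omega/(\log\omega)^{O(1)}$.

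\section{Concluding Remarks}
We showed that, for long packets, the linear dependence of the cost per bit on the number of mixed packets is not inherent in LNC. Every binary linear solution, on every network, can be encoded and decoded with polylogarithmically many XORs per bit and with no loss of rate. For short blocks, and for circuits that only shift and add whole packets of subexponential length $2^{\omega^{o(1)}}$, a nearly linear dependence is unavoidable at capacity.

Two gaps remain. We have not determined whether a constant number of XORs per bit always suffices. Our lower bound for general XOR circuits is vacuous when $L\ge\omega$, and Proposition \ref{prop:complete} reduces the question to circulant matrices. In addition, the least block length that allows polylogarithmic cost on networks of polynomial size is only located between $\omega/(\log\omega)^{O(1)}$ and $\omega^{O(\log\omega)}$.

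\appendix
\subsection{Proof of Lemma \ref{lem:count}}\label{app:count}
Define the \emph{level} of a cell $(a,b)$ to be $c=z(b')-j$. Its inputs lie in
\[
X_c=\{x:\ z(x')=c+j,\ z(x'')=c\},
\]
and its outputs $y$ satisfy $z(y')=c$ and $z(y'')=c+j$. Put
\[
D(c)=\binom{c+j}{j}\binom{N-c}{j}.
\]
By (F1), every position in $X_c$ is an input of exactly $D(c)$ cells, all of level $c$. Every cell has $n$ inputs, so there are $|X_c|D(c)/n$ cells of level $c$.

The conditions in (F1) and (F2) depend only on which coordinates are zero. These coordinates are the same for all inputs of a cell, and the same for all its outputs. Hence a cell of level $c$ has at most $D(c)$ rivals through its inputs and at most $D(c)$ through its outputs.

We use only the integer levels in $I=[N/3,\,N/3+\sqrt N]$. There are at least $\sqrt N$ of them. The hypotheses give $\sqrt N\le N/6$ and $j\le N/6$. Let $D^*$ be the maximum of $D(c)$ over these levels. Include each address in $\mathcal A$ independently with probability $p=1/(4D^*)$, and let $\xi_a$ be the indicator of $a\in\mathcal A$. Define
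\begin{equation}
Y=\sum_{\text{cells }(a,b)\text{ with level in }I}\ \xi_a\Big(1-\sum_{\tilde a\text{ rival of }(a,b)}\xi_{\tilde a}\Big).
\end{equation}
A summand equals $1$ if the cell is isolated and is at most $0$ otherwise, so $B_0\ge Y$. Each summand has expectation at least $p(1-2D^*p)=p/2$. Therefore
\begin{equation}\label{eq:EY}
\mathbb E[Y]\ \ge\ \frac1{8n}\sum_{c\in I}|X_c|\,\frac{D(c)}{D^*}.
\end{equation}

We first bound $D(c)/D^*$. For $N/3\le c\le N/2$,
\[
\frac{D(c+1)}{D(c)}=\Big(1+\frac{j}{c+1}\Big)\Big(1-\frac{j}{N-c}\Big)\in\big[e^{-4j/N},\,e^{3j/N}\big],
\]
where we used $1-\theta\ge e^{-2\theta}$ for $0\le\theta\le1/2$. Two levels in $I$ differ by at most $\sqrt N$. So for $c\in I$,
\begin{equation}\label{eq:Dratio}
D(c)/D^*\ \ge\ \exp(-4j/\sqrt N)\ \ge\ \exp(-2-2j^2/N).
\end{equation}

Next, let $\beta$ be the probability mass function of the binomial distribution with parameters $N$ and $1/3$, so that $|X_c|=9^N\beta(c+j)\beta(c)$. Its mode is $N/3$ and its variance is $2N/9$. By Chebyshev's inequality, mass at least $7/9$ lies on the integers within $\sqrt N$ of $N/3$, of which there are at most $3\sqrt N$. Thus $\beta(N/3)\ge1/(4\sqrt N)$. For $1\le i\le N/3$,
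\[
\frac{\beta(N/3+i)}{\beta(N/3+i-1)}=\frac{2N/3-i+1}{2N/3+2i}\ \ge\ \frac{1-3i/(2N)}{1+3i/N}\ \ge\ e^{-6i/N}.
\]
Multiplying these inequalities gives
\[
\beta(N/3+i)\ \ge\ \frac{\exp(-6i^2/N)}{4\sqrt N},\qquad 0\le i\le N/3.
\]
For $c\in I$, apply this once with $i=c-N/3\le\sqrt N$ and once with $i=c+j-N/3\le\sqrt N+j\le N/3$. As $(\sqrt N+j)^2\le2N+2j^2$, we obtain
\begin{equation}\label{eq:Xc}
|X_c|\ \ge\ \frac{9^N\exp(-18-12j^2/N)}{16N}.
\end{equation}

Substituting (\ref{eq:Dratio}) and (\ref{eq:Xc}) into (\ref{eq:EY}) shows that $n\,\mathbb E[Y]/9^N$ is at least the right side of (\ref{eq:density}). Some choice of $\mathcal A$ has $Y\ge\mathbb E[Y]$. Finally, $Y$ is a quadratic polynomial in the variables $\xi_a$, with a number of terms polynomial in $9^N$. Fixing the variables one at a time, without decreasing the conditional expectation of $Y$, finds such a choice.

\subsection{Proof of Proposition \ref{prop:complete}}\label{app:complete}
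Let $q_1<q_2<\cdots$ be the primes greater than $n$, and let $R$ be the least integer with $\sum_{i\le2R}1/q_i\ge1/4$. It exists because the sum of the reciprocals of the primes diverges. Each pair of primes contributes less than $2/n\le1/4$, so $\sum_{i\le2R}1/q_i<1/2$. Put $\Lambda=q_1\cdots q_{2R}$, and identify $\mathbb Z_\Lambda$ with $\mathbb Z_{q_1}\times\cdots\times\mathbb Z_{q_{2R}}$.

For $1\le l\le R$, let $\mathcal X_l$ consist of the elements whose only zero coordinate is the $(2l)^{th}$, and $\mathcal Y_l$ of those whose only zero coordinate is the $(2l-1)^{th}$. Let $\mathbf M^{(l)}$ have rows indexed by the nonzero $v\in\mathbb Z_{q_{2l-1}}$ and columns by the nonzero $u\in\mathbb Z_{q_{2l}}$. It consists of $\lfloor(q_{2l-1}-1)/n\rfloor$ diagonal copies of $\mathbf M$, padded with zeros. These copies occupy at least half of its rows.

Set $\kappa(g)=M^{(l)}_{v,u}$ if $g$ has the nonzero entries $(-v,u)$ in coordinates $(2l-1,2l)$ and is zero elsewhere. Set $\kappa(g)=0$ for all other $g$. Let $\mathbf K=\sum_{g\in\mathbb Z_\Lambda}\kappa(g)\mathbf C_\Lambda^g$, whose $(x,y)$ entry is $\kappa(y-x)$.

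Take $x\in\mathcal X_l$ and $y\in\mathcal Y_{l'}$. They differ in coordinates $2l$ and $2l'-1$. So the $(x,y)$ entry is zero unless $l=l'$ and $x,y$ agree outside coordinates $2l-1$ and $2l$. In that case it equals $M^{(l)}_{v,u}$ with $v=x_{2l-1}$ and $u=y_{2l}$. The submatrix on the rows $\bigcup_l\mathcal X_l$ and columns $\bigcup_l\mathcal Y_l$ is thus a direct sum of copies of the matrices $\mathbf M^{(l)}$. It contains $\mathbf I_B\otimes\mathbf M$ with $nB\ge\frac12\sum_l|\mathcal X_l|$.

Now $|\mathcal X_l|\ge(\Lambda/q_{2l})(1-\sum_{i\le 2R}1/q_i)\ge\Lambda/(2q_{2l})$. By Bertrand's postulate $q_{2l}<2q_{2l-1}$, so $\sum_l1/q_{2l}\ge\frac13\sum_{i\le2R}1/q_i\ge1/12$. Hence $nB\ge\Lambda/48$.

A circuit for $\mathbf I_{B'}\otimes\mathbf K$ gives one for $\mathbf I_{B'B}\otimes\mathbf M$, and so $\gamma(\mathbf M)\le48\gamma(\mathbf K)$. Matrices of order less than $8$ have $\gamma<8$, and the last assertion follows.

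\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
Write the edges of $H$ as pairs $(i,l)$ with $1\le i,l\le h$, and let $H_1,\ldots,H_\tau$ be the matchings. For each set $W$ of edges of $H$, build a network $\mathcal N_W$ as follows.
\begin{itemize}
\item The source $s$ has one edge to each of the nodes $x_1,\ldots,x_h,w_1,\ldots,w_h$.
\item For each $l$, a node $y_l$ has incoming edges from $w_l$ and from every $x_i$ with $(i,l)\in W$. Its only outgoing edge leads to a node $y_l'$.
\item Receiver $t_0$ has incoming edges from all $x_i$ and all $y_l'$.
\item For $1\le\mu\le\tau$, receiver $t_\mu$ has incoming edges from all $w_l$, from $y_l'$ for each $(i,l)\in W\cap H_\mu$, and from each $x_i$ whose index $i$ is not a left endpoint of $W\cap H_\mu$.
\end{itemize}
Every receiver has $\omega=2h$ incoming edges, and they end edge-disjoint paths from $s$. The path through $y_l$ uses $w_l$ in the case of $t_0$, and the matched node $x_i$ in the case of $t_\mu$. So $\mathcal N_W$ is a multicast network.

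\emph{Rank constraints.} Take an $(L',L)$ solution on $\mathcal N_W$, and put $\rho=\omega(L-L')$. For $0\le\mu\le\tau$, let $\mathbf F_\mu$ be the $\omega L\times\omega L$ transfer matrix from the edges leaving $s$ to the edges entering $t_\mu$. As $\mathbf G_s\mathbf F_\mu\mathbf D_{t_\mu}=\mathbf I_{\omega L'}$, its rank is at least $\omega L-\rho$.

Let $\mathbf A_{i,l}$ be the $L\times L$ transfer matrix from the edge $sx_i$ to the edge $y_ly_l'$. It is zero unless $(i,l)\in W$. Let $\mathbf R_l$ be the kernel from $y_ly_l'$ to $y_l't_0$. The block of $\mathbf F_0$ in row $x_i$ and column $y_l'$ is $\mathbf A_{i,l}\mathbf R_l$. The whole block column $y_l'$ of $\mathbf F_0$ has rank at most $\mathrm{rank}(\mathbf R_l)$, and hence
\begin{equation}\label{eq:R}
\sum\nolimits_l\big(L-\mathrm{rank}(\mathbf R_l)\big)\le\rho.
\end{equation}
Let $(i,l)\in W\cap H_\mu$. Because $H_\mu$ is induced, the only path from $x_i$ to $t_\mu$ passes through $y_l$. So the block row $x_i$ of $\mathbf F_\mu$ has rank at most $\mathrm{rank}(\mathbf A_{i,l})$, and
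\begin{equation}\label{eq:A}
\sum\nolimits_{(i,l)\in W\cap H_\mu}\big(L-\mathrm{rank}(\mathbf A_{i,l})\big)\le\rho.
\end{equation}

\emph{Networks served by the same encoder and decoder.} Say that a tuple $(L',L,\mathbf G,\mathbf D)$ satisfying (\ref{eq:rate}) \emph{serves} $W$ if $\mathcal N_W$ has an $(L',L)$ solution with $\mathbf G_s=\mathbf G$ and $\mathbf D_{t_0}=\mathbf D$. Suppose that it serves both $W$ and $\tilde W$, with transfer matrices $\mathbf F_0$ and $\tilde{\mathbf F}_0$. Then $\mathbf G(\mathbf F_0-\tilde{\mathbf F}_0)\mathbf D=\mathbf 0$. Both $\mathbf G$ and $\mathbf D$ have rank $\omega L-\rho$, so Sylvester's inequality gives
\[
\mathrm{rank}(\mathbf F_0-\tilde{\mathbf F}_0)\le2\rho.
\]

Fix $\mu\ge1$, and let $J=(W\setminus\tilde W)\cap H_\mu$. Restrict both transfer matrices to the block rows $x_i$ and block columns $y_l'$ given by the endpoints of $J$. Since $H_\mu$ is induced, $\tilde{\mathbf F}_0$ restricts to zero, and $\mathbf F_0$ restricts to a block diagonal matrix with blocks $\mathbf A_{i,l}\mathbf R_l$, $(i,l)\in J$. By (\ref{eq:R}) and (\ref{eq:A}), the latter has rank at least $|J|L-2\rho$. Thus $|J|\le4\rho/L\le r/20$, by (\ref{eq:rate}).

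Exchanging $W$ and $\tilde W$, we see that they differ in at most $r/10$ edges of each matching. The binary entropy of $1/10$ is less than $0.47$. Hence one tuple serves at most $2^{0.47r\tau}$ of the $2^{r\tau}$ sets $W$.

\emph{Counting.} Encode an encoder and a decoder as one binary string, which records their kind (XOR circuits or packet-wise), the numbers $L'$ and $L$, the operands of every gate, and the origin of every output. In the packet-wise case it also records the shift amounts. With $\omega$ fixed, the string determines $(L',L,\mathbf G,\mathbf D)$. If there are $\sigma$ gates in total, its length is at most
\begin{equation}\label{eq:length}
c_3(\sigma+\omega L)\log(\sigma+\omega L)\qquad\text{or}\qquad c_3(\sigma+\omega)\log\big((\sigma+\omega)L\big)
\end{equation}
for the two kinds respectively, where $c_3$ is an absolute constant.

There are fewer than $2^{r\tau/2+1}$ strings of length at most $r\tau/2$. Together they serve fewer than $2^{0.97r\tau+1}\le2^{r\tau}$ sets. Choose a set $W$ that none of them serves. On $\mathcal N_W$, the relevant quantity in (\ref{eq:length}) exceeds $r\tau/2$ for every solution satisfying (\ref{eq:rate}).

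For a), if $\sigma+\omega L\le\omega^2$, this gives $\sigma+\omega L\ge r\tau/(4c_3\log\omega)$. Otherwise $\sigma+\omega L>\omega^2\ge r\tau$. For b), the same two cases give $\sigma+\omega\ge r\tau/(4c_3\log(\omega L))$ or $\sigma+\omega>r\tau$. The theorem follows with $c_1=\min\{1,1/(4c_3)\}$.

\subsection{List of Notation}
\begin{center}
\begin{tabular}{ll}
$T$, $\omega$: & the set of receivers, and the source out-degree in a multicast network.\\
$L'$, $L$: & the lengths of a source data unit and of a packet.\\
$\mathbf G_s$, $\mathbf D_t$: & the matrices applied by source $s$ and by receiver $t$.\\
$\mathbf C_L$, $\mathbf C^g$: & a circular-shift of a packet, and a shift of an array by $g$.\\
$\mathbf M$, $n$, $B$: & the matrix to be applied, its order, and the batch size.\\
$j$, $N$: & $\lceil\log n\rceil$, and half the number of axes of the array.\\
$z$, $\Phi$: & the number of zero coordinates, and $\Phi(x)=z(x'')-z(x')$.\\
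$\mathcal A$, $B_0$: & the chosen set of addresses, and the number of isolated cells.\\
$\mathbf K_{\mathbf M}$: & the sum of shifts defined in (\ref{eq:kernel}).\\
$\gamma(\mathbf M)$: & the least cost per bit of $\mathbf M$ over all batch sizes, as an infimum.\\
$\tau$, $r$: & the number and the size of the induced matchings of $H$.
\end{tabular}
\end{center}

\end{document}
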